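\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lo}{\mathscr{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Eu}{Eu}

\title[Polar quotients and \L ojasiewicz exponents in any dimension]{Polar quotients and \L ojasiewicz gradient exponents in any dimension: invariance under acute and differentiable homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
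\keywords{Hypersurface singularity, polar quotient, \L ojasiewicz exponent, multiplicity, perverse sheaf}
\subjclass{32S05, 32S15, 32S50, 32S60}

\begin{document}

\begin{abstract}
We consider holomorphic function germs in any number of variables, with arbitrary critical locus and possibly multiple factors. Call a germ of homeomorphism \emph{acute} if neither it nor its inverse sends two sequences tangent to one complex line to sequences tangent to orthogonal lines. We prove that an acute homeomorphism between two zero divisors preserves the set of polar quotients of the generic linear sections. Hence it preserves the multiplicity and, for isolated singularities, the \L ojasiewicz gradient exponent. No regularity is assumed, and the right angle is optimal. We also show that a homeomorphism with an invertible derivative at the origin preserves Teissier's sequence $\mu^*$. For hypersurfaces this extends the theorem of Gau and Lipman on the multiplicity.
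\end{abstract}

\maketitle

\section{Introduction}

The polar quotients of a holomorphic germ $f\colon(\C^n,0)\to(\C,0)$ are the rates at which $f$ vanishes along the branches of a generic polar curve. For isolated singularities, Teissier \cite{Teissier1977} showed that they govern the Milnor number and the \L ojasiewicz gradient exponent, and that they are topological invariants when $n=2$. Nguyen, Ph\d{a}m and Ho\`ang \cite{NPH} proved that the polar quotients and the exponent are topological invariants of all germs in two variables, reduced or not.

In more variables, topology alone is not enough. The polar quotients jump in the topologically trivial family of Brian\c{c}on and Speder \cite{BS}. The multiplicity is constant in $\mu$-constant families \cite{BP}, but counterexamples to its topological invariance, the subject of Zariski's question, were recently announced \cite{OAI}. So one has to ask which homeomorphisms preserve these numbers. The multiplicity is preserved by $C^1$ diffeomorphisms \cite{Ephraim}, and more generally when the homeomorphism and its inverse are differentiable at the origin (Gau and Lipman \cite{GL}). It is also preserved under smallness conditions that depend on the germs \cite{Comte,EG}, by right equivalences that distort the distance to the origin by a bounded factor \cite{CMT}, and by ambient bi-Lipschitz maps when $n\le4$ \cite{Sampaio}. The \L ojasiewicz exponent is preserved by bi-Lipschitz right equivalences \cite{BF}.

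Our main result is that invariance can fail in only one way: \emph{the homeomorphism or its inverse must tear a complex line apart by a full right angle.} Let $\Q^*(f)$ be the set of polar quotients of the restrictions of $f$ to generic linear subspaces of dimensions $1,\dots,n$. Its least element is the multiplicity. Call a germ of homeomorphism $h$ of $(\C^n,0)$ \emph{acute} if the following holds for $h$ and for $h^{-1}$: two sequences tending to $0$ with the same limit complex line are never sent to sequences with orthogonal limit lines. We prove in Section~\ref{S3} (Theorem~\ref{Tmain}) that
\[
h\text{ is acute and carries }\dv f\text{ to }\dv g\quad\Longrightarrow\quad\Q^*(f)=\Q^*(g).
\]
Here $n$ and the singularities are arbitrary. The map $h$ need not be Lipschitz or H\"older, and no relation between $|f|$ and $|g\circ h|$ is required. The right angle is the largest angle between two complex lines, and the Brian\c{c}on--Speder family shows that the conclusion fails once it is allowed (Example~\ref{EBS}).

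Our second result concerns the number of polar branches with each quotient. Suppose that $h$ maps the zero set of $f$ onto that of $g$ and has an invertible real derivative at the origin. Then all the polar multiplicities of $f$ and $g$ agree; for isolated singularities, $\mu^*(f)=\mu^*(g)$. If moreover $f=g\circ h$, then the Jacobian Newton polygons of all generic linear sections agree (Theorem~\ref{Tdiff}).

In Section~\ref{S4} we apply these results to the \L ojasiewicz gradient exponent $\Lo(f)$, the least $\theta$ such that $\|\nabla f\|\ge c|f|^\theta$ near $0$ for some $c>0$. For isolated singularities, Teissier's question on its invariance has a positive answer for acute homeomorphisms. For arbitrary germs, the same holds if $h$ is acute at every critical point (Corollary~\ref{CLoj}). It follows that $\Lo$ is constant in Whitney equisingular families with arbitrary singular locus (Corollary~\ref{CWhitney}). We do not settle the bi-Lipschitz form of Zariski's question, since a bi-Lipschitz map need not be acute.

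The proofs use Verdier's specialization of a rank one local system on the complement of the hypersurface, described in Section~\ref{S2}. The polar quotients are read from the monodromy of this sheaf along the Hopf circles, in the spirit of Sabbah's work on Alexander modules and discriminants \cite{Sabbah}. An acute homeomorphism need not induce a map on the sphere of directions, so we compare the two specializations as in the interleavings of \cite{KSpers}. The new point is that a class attached to each eigenvalue survives up to the right angle, because the pairs of non-orthogonal vectors form an affine variety.

\section{Specialization and the Hopf monodromy}\label{S2}

Throughout, $n\ge2$, and $f,g\colon(\C^n,0)\to(\C,0)$ are non-zero holomorphic germs with zero sets $V(f),V(g)$. We put $\langle u,v\rangle=\sum u_k\bar v_k$, and write $S$ for the unit sphere and $\PP=\PP^{n-1}$. For $x\neq0$, let $\hat x=x/\|x\|\in S$ and let $[x]\in\PP$ be the line through $x$. Sheaves have coefficients in $\C$. A local system placed in degree $-d$ on a complex manifold of dimension $d$ is perverse. General references are \cite{Dimca,KS,Schurmann}.

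Call a complex $P$ on $\C^n\setminus0$ \emph{monodromic} if it is constructible for the pull-back of an algebraic stratification of $\PP$. It is then the pull-back of its restriction to $S$, which we denote by the same letter. Transport along the circles $e^{i\phi}u$, $0\le\phi\le2\pi$, defines an automorphism $\sigma$ of $P$, the \emph{Hopf monodromy}. If $P$ is perverse, it is a finite direct sum $\bigoplus P_\zeta$ of monodromic perverse sheaves, with $\sigma-\zeta$ nilpotent on $P_\zeta$. The numbers $\zeta$ with $P_\zeta\ne0$ are the \emph{eigenvalues} of $P$. We write $\chi(P)$ for the function whose value at $u$ is the Euler characteristic of the stalk at $u$.

Let $U$ be a small ball about $0$ and let $j\colon U\setminus V(f)\to U$ be the inclusion. Let $\mathcal L_f$ be the rank one local system on $U\setminus V(f)$ with monodromy $2^k$ along a loop on which $f$ has winding number $k$. Since $V(f)$ is a hypersurface,
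\[
K_f=j_!\mathcal L_f[n]
\]
is perverse. Polar coordinates give an open embedding $\iota\colon U\setminus0\to S\times[0,r_0)$. The \emph{specialization} of $K_f$ is
\[
P_f=(R\iota_*K_f)|_{S\times\{0\}},
\]
extended radially to $\C^n\setminus0$. We use two standard facts \cite{Verdier1983}, \cite[\S\S4.2, 8.6, 10.3]{KS}.
\begin{itemize}
\item[(a)] $P_f$ is monodromic and perverse.
\item[(b)] Let $\ell$ be a linear form with $\ell(u)\neq0$. On the blow-up of the origin, $\ell$ is an equation of the exceptional divisor near $[u]$. The stalk $(P_f)_u$, with $\sigma$, is the stalk at $[u]$ of the nearby cycles of $K_f$ along $\ell$, with their monodromy.
\end{itemize}

\begin{example}
Outside the tangent cone of $V(f)$, the complex $P_f$ is a rank one local system in degree $-n$, and $\sigma=2^{\ord f}$ there.
\end{example}

For $O\subset S\times S$ open and $r>0$ small, put
\[
O_r=\{(x,v)\in\C^n\times S \mid 0<\|x\|<r,\ (\hat x,v)\in O\}\cong O\times(0,r).
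\]
We identify local systems on $O$ and on $O_r$.

\begin{lemma}\label{Llimit}
Let $C\subset S\times S$ be compact, let $\M$ be a local system on a neighbourhood of $C$, and let $P'$ be monodromic. Then
\[
H^*\big(C,(P_f\boxtimes P')\otimes\M\big)=\varinjlim_{O\supset C,\ r\to0}H^*\big(O_r,(K_f\boxtimes P')\otimes\M\big),
\]
compatibly with restriction to compact subsets of $C$.
\end{lemma}

\begin{proof}
The K\"unneth formula for constructible complexes gives $R(\iota\times\mathrm{id})_*(K_f\boxtimes P')=R\iota_*K_f\boxtimes P'$. Tensor with $\M$, and use that the cohomology of the compact set $C\times\{0\}$ is the limit of the cohomologies of its neighbourhoods $O\times[0,r)$.
\end{proof}

The next lemma is the Andreotti--Frankel theorem for perverse sheaves. We recall its proof.

\begin{lemma}\label{LMorse}
Let $F$ be an algebraically constructible perverse sheaf on $\C^N$, and let $B'\subset B$ be concentric closed balls. Then $H^0(B,F)\to H^0(B',F)$ is surjective.
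\end{lemma}

\begin{proof}
Fix an algebraic Whitney stratification adapted to $F$. Increasing the radii slightly does not change the map, so we may assume that both spheres are transverse to the strata. We may then move the centre slightly, so that the squared distance to it is a stratified Morse function \cite[Part I, Chapter 2]{GM}. This function is strictly plurisubharmonic. Hence a critical point on a stratum of complex dimension $d$ has index $\lambda\le d$. The normal Morse group of $F$ at that point is concentrated in degree $-d$, so the point contributes only in degree $\lambda-d\le0$ \cite[Chapters 5 and 6]{Schurmann}. Thus $H^1(B,B';F)=0$.
\end{proof}

For $0<\kappa\le1$ put
\[
C_\kappa=\{(u,v)\in S\times S\mid |\langle u,v\rangle|\ge\kappa\}.
\]
So $C_1$ is the set of pairs with $[u]=[v]$. The following lemma is the key to the main theorem.

\begin{lemma}\label{Lkey}
Let $\zeta$ be an eigenvalue of a monodromic perverse sheaf $P$, and let $P'$ be the Verdier dual of $P_\zeta$ on $\C^n\setminus0$. Let $\M$ be the pull-back, by $(u,v)\mapsto\langle u,v\rangle$, of the rank one local system on $\C^*$ with monodromy $\zeta^{-1}$. Put $F=(P\boxtimes P')\otimes\M$. Then the restriction map
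\[
H^0(C_\kappa,F)\longrightarrow H^0(C_1,F)
\]
is non-zero for every $\kappa\in(0,1]$.
\end{lemma}

\begin{proof}
We first show that the map is surjective. In the coordinates $(u,\bar v,z)$, the set
\[
X=\{(u,v,z)\mid z\langle u,v\rangle=1\}
\]
is a smooth closed algebraic subvariety of $\C^{2n+1}$. Perversity is preserved by complex conjugation of the space, by external products, by restriction to open sets and by tensoring with a local system. Hence $F$ is perverse on $X$, and we regard it as a perverse sheaf on $\C^{2n+1}$.

Consider the projection $(u,v,z)\mapsto(\hat u,\hat v)$. Put $c=|\langle\hat u,\hat v\rangle|$, $s=\log\|u\|$ and $t=\log\|v\|$. The squared norm of a point of $X$ is
\[
e^{2s}+e^{2t}+c^{-2}e^{-2s-2t}.
\]
This is a proper convex function of $(s,t)$ with minimum $3c^{-2/3}$. Therefore the intersection of $X$ with the closed ball of squared radius $3\kappa^{-2/3}$ projects onto $C_\kappa$, with compact convex fibres. As $F$ is a pull-back under this projection, the two sets have the same cohomology. Lemma~\ref{LMorse} now gives surjectivity.

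It remains to show that $H^0(C_1,F)\neq0$. The map $\langle u,v\rangle\colon C_1\to S^1$ is a fibration. Its fibre over $1$ is the diagonal $S$, and its monodromy on $H^*(S,P\otimes P')$ is $\zeta^{-1}\sigma\otimes1$. By the Wang sequence, $H^0(C_1,F)$ contains the cokernel of $\zeta^{-1}\sigma\otimes1-1$ on $H^{-1}(S,P\otimes P')$. This operator is nilpotent on the direct summand $H^{-1}(S,P_\zeta\otimes P')$, so it suffices to show that this summand is not zero. Since $\C^n\setminus0=S\times\R$, we have $P'|_S=\mathbb D_S(P_\zeta|_S)[1]$, where $\mathbb D_S$ is Verdier duality on $S$. Consequently
\[
H^{-1}(S,P_\zeta\otimes P')=H^0(S,P_\zeta\otimes\mathbb D_SP_\zeta)=\operatorname{Hom}(P_\zeta|_S,P_\zeta|_S)^\vee\ne0.\qedhere
\]
\end{proof}

\section{Polar quotients}\label{S3}

Let $1\le i\le n$. Take a generic linear subspace $L\subset\C^n$ of dimension $i$ and a generic linear form $\ell$ on $L$. The \emph{polar curve} $\Gamma_i(f)$ is the closure of the analytic subspace
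\[
\{x\in L\mid f(x)\ne0,\ d(f|_L)\wedge d\ell=0\}.
\]
It is empty or a curve with no branch in $\{\ell=0\}$ \cite{HL,Teissier1982}. The \emph{quotient} of a branch $\gamma$ is $\ord(f\circ\gamma)/\ord(\ell\circ\gamma)$. Let $m_{i,q}(f)$ be the intersection number of $\{\ell=0\}$ with the part of $\Gamma_i(f)$ formed by the branches of quotient $q$. We put
\[
\Q_i(f)=\{q\mid m_{i,q}(f)>0\},\qquad\Q^*(f)=\Q_1(f)\cup\dots\cup\Q_n(f).
\]
Thus $\Q_1(f)=\{\ord f\}$, and $\Q_n(f)$ is the usual set of polar quotients. For fixed $i$, the numbers $m_{i,q}(f)$ are the data of the Jacobian Newton polygon of $f|_L$. If $f$ has an isolated critical point, then $\sum_q m_{i,q}(f)$ is the Milnor number $\mu^{(i-1)}(f)$ of a generic section of dimension $i-1$ \cite{Teissier1977}, and $\mu^*=(\mu^{(n)},\dots,\mu^{(0)})$.

\subsection{Polar quotients as eigenvalues}

For $q\in\R$ put
\[
P_{f,q}=\bigoplus_{|\zeta|=2^q}(P_f)_\zeta .
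\]
The set $\Lambda_i=L\cap\{\ell=1\}$ is a generic affine subspace of dimension $i-1$. Integrals below are taken with respect to the Euler characteristic.

\begin{theorem}\label{Tformula}
For all $i$ and $q$,
\[
\int_{\Lambda_i}\chi(P_{f,q})\,d\chi=(-1)^{n+i-1}m_{i,q}(f).
\]
\end{theorem}

\begin{proof}
Choose a resolution $\pi\colon Y\to U$ which factors through the blow-up of the origin, is an isomorphism over $U\setminus V(f)$, and makes $\dv(f\circ\pi)=\sum N_jE_j$ a simple normal crossing divisor. Let $b_j\geq0$ be the order of the maximal ideal along $E_j$. Then $N_j>0$, and $\pi^{-1}(0)$ is the union of the $E_j$ with $b_j>0$. Let $E_j^\circ$ be $E_j$ minus the other components, and let $\rho\colon Y\to\PP$ extend $x\mapsto[x]$.

We first compute the stalks, following A'Campo \cite{ACampo}, \cite[\S6.1]{Dimca}. By (b) and proper base change, $\chi(P_{f,q})(u)$ is an integral over $\pi^{-1}(0)\cap\rho^{-1}[u]$. The integrand at $y$ is the alternating count of the eigenvalues of modulus $2^q$ on the nearby cycles of $\pi^{-1}K_f$ along the monomial $\prod y_j^{b_j}$. Here $y_j=0$ are the components through $y$. There are three cases.
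\begin{itemize}
\item Some of these $b_j$ is zero. Then the nearby cycles vanish at $y$, since the sheaf is extended by zero across $y_j=0$ and the monomial does not involve $y_j$.
\item There are $k\ge2$ components, all with $b_j>0$. The Milnor fibre is a disjoint union of $(k-1)$-tori up to homotopy. Its cohomology with coefficients in $\mathcal L_f$ has the form $H^0\otimes\bigwedge^*\C^{k-1}$, with the monodromy acting on the first factor. The alternating count is zero.
\item $y\in E_j^\circ$. The Milnor fibre has $b_j$ contractible components, permuted cyclically, and $\sigma^{b_j}=2^{N_j}$.
\end{itemize}
Hence
\begin{equation}\label{Estalk}
\chi(P_{f,q})(u)=(-1)^n\sum_{N_j=qb_j}b_j\,\chi\big(E_j^\circ\cap\rho^{-1}[u]\big).
\end{equation}

By genericity, the restriction of $\rho$ to each stratum of $\sum E_j$ contained in $\pi^{-1}(0)$ is transverse to $\PP(L)$ and to $\PP(\ker\ell)$. So, near $\pi^{-1}(0)$, the space $Y_L=\rho^{-1}\PP(L)$ is smooth of dimension $i$. On it, $H=\rho^{-1}\PP(\ker\ell)$ and the $D_j=E_j\cap Y_L$ form a normal crossing divisor, and
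\[
\dv f=\sum N_jD_j,\qquad\dv\ell=H+\sum b_jD_j .
\]
Put $D_j^\circ=(E_j^\circ\cap Y_L)\setminus H$. In view of \eqref{Estalk}, we must prove that
\begin{equation}\label{Ecount}
m_{i,q}(f)=(-1)^{i-1}\sum_{N_j=qb_j}b_j\,\chi(D_j^\circ).
\end{equation}

Near $\pi^{-1}(0)$, the quotient
\[
\mathcal E=\Omega^1_{Y_L}\big(\log(H+\textstyle\sum D_j)\big)\big/\mathcal O\,d\log\ell
\]
is a vector bundle of rank $i-1$. Let $s$ be the section given by $d\log f$. Suppose that $s$ vanishes at $y\in\pi^{-1}(0)$. Comparing residues, we find that $y\notin H$, and that there is a number $q$ with $N_j=qb_j$ for all $D_j$ through $y$. So the zeros of $s$ in $\pi^{-1}(0)$ split into the disjoint compact sets
\[
Z_q=\{s=0\}\cap\bigcup_{N_j=qb_j}D_j .
\]
Near $Z_q$ we have $|f|\asymp|\ell|^q$. Every polar branch lifts to a curve that ends at a zero of $s$. Hence the zero set of $s$ near $Z_q$ consists of $Z_q$ and the lifts of the branches of quotient $q$. The function $\ell$ is proper on this set over a small disc.

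The top Chern class of $\mathcal E$, localized on this set by $s$, therefore takes the same value on all the divisors $\{\ell=t\}$ with $t$ small. For $t\ne0$ this value is $m_{i,q}(f)$. For $t=0$ it is
\[
\sum_{N_j=qb_j}b_j\int_{D_j}c_{i-1}(\mathcal E),
\]
because $Z_q$ meets only these components and contains all the zeros of $s$ on them. The residue sequence identifies $\mathcal E|_{D_j}$ with the cotangent bundle of $D_j$ with logarithmic poles along $D_j\setminus D_j^\circ$. By the logarithmic Gauss--Bonnet formula, the integral is $(-1)^{i-1}\chi(D_j^\circ)$. This proves \eqref{Ecount}.
\end{proof}

\begin{example}
For $f=x^2-y^3$ and $i=2$, the three exceptional curves have $(b_j,N_j)=(1,2)$, $(1,3)$, $(2,6)$ and $\chi(D_j^\circ)=0,1,-1$. Formula \eqref{Ecount} gives $m_{2,2}=0$ and $m_{2,3}=1$.
\end{example}

\begin{corollary}\label{Ceigen}
We have
\[
\Q^*(f)=\{\log_2|\zeta|\ :\ \zeta\text{ is an eigenvalue of }P_f\},\qquad \min\Q^*(f)=\ord f.
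\]
\end{corollary}

\begin{proof}
If $q\in\Q^*(f)$, then $P_{f,q}\ne0$ by Theorem~\ref{Tformula}. Conversely, suppose that $P_{f,q}\neq0$. Its support is a cone of dimension $d\ge1$. The space $\Lambda_{n-d+1}$ meets it in a non-empty finite set of generic points of the $d$-dimensional components. At these points the perverse sheaf $P_{f,q}$ is non-zero and concentrated in degree $-d$. So the integral in Theorem~\ref{Tformula} is not zero, and $q\in\Q_{n-d+1}(f)$. The second assertion follows from \eqref{Ecount} and the inequalities $N_j\ge b_j\ord f$.
\end{proof}

\subsection{Acute homeomorphisms}

Let $h\colon(\C^n,0)\to(\C^n,0)$ be a germ of homeomorphism. We say that $h$ \emph{carries $\dv f$ to $\dv g$} if $h(V(f))=V(g)$ and $(g\circ h)/f$ has a continuous logarithm outside $V(f)$. The second condition says that $h$ preserves linking numbers with the two divisors. It gives an isomorphism $h^{-1}K_g\cong K_f$.

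Both conditions hold if $f=g\circ h$. If $f$ and $g$ are irreducible, for instance if $n\ge3$ and their critical points are isolated, then only the first condition matters. Indeed, the first integral cohomology group of the complement of $V(f)$ is then infinite cyclic, generated by the class of $f/|f|$, and likewise for $g$. So the second condition holds either for $(g,h)$ or for the pair formed by $\overline{g(\bar y)}$ and $\bar h$. This replacement affects neither the invariants of $g$ considered here nor the following property of $h$.

\begin{definition}
Let $C(h)\subset\PP\times\PP$ be the set of limits of sequences $([x_k],[h(x_k)])$ with $x_k\to0$, $x_k\ne0$. The germ $h$ is \emph{acute} if the following two conditions hold:
\begin{itemize}
\item[(i)] whenever $(a,b),(a,b')\in C(h)$, the lines $b,b'$ are not orthogonal;
\item[(ii)] whenever $(a,b),(a',b)\in C(h)$, the lines $a,a'$ are not orthogonal.
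\end{itemize}
\end{definition}

Since $\Q^*$ is invariant under linear changes of coordinates, one may use any Hermitian products on the source and on the target.

\begin{example}\label{Eacute}
The following homeomorphisms are acute.
\begin{itemize}
\item[(1)] Those that extend to homeomorphisms of the blow-up of the origin.
\item[(2)] Those that move all lines by an angle at most some $\alpha<\pi/4$. This includes all $h$ with $\|h(x)-x\|\le c\|x\|$, where $c<1/\sqrt2$.
\item[(3)] Those that are differentiable at $0$ with a real symplectic derivative $A$. Indeed, $\operatorname{Im}\langle A(\lambda u),Au\rangle=\operatorname{Im}\lambda$ for $u\in S$ and $\lambda\in\C$.
\end{itemize}
Acuteness puts no condition on $\|h(x)\|$.
\end{example}

\begin{theorem}\label{Tmain}
If an acute homeomorphism $h$ carries $\dv f$ to $\dv g$, then
\[
\Q^*(f)=\Q^*(g).
\]
In particular, $f$ and $g$ have the same multiplicity.
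\end{theorem}

\begin{proof}
The set $C(h)$ is compact and connected, since it is the decreasing intersection of the closures of continuous images of punctured balls. Put
\[
D=\{(u,v)\in S\times S\mid([v],[u])\in C(h)\}.
\]
This set is compact, connected and stable under $(u,v)\mapsto(e^{i\phi}u,v)$. By condition (ii) and compactness, there is $\kappa\in(0,1]$ such that
\begin{equation}\label{Ekappa}
(u,v),(u,v')\in D\quad\Longrightarrow\quad|\langle v',v\rangle|\ge\kappa .
\end{equation}
Let $\Phi(x,v)=(h(x),v)$.

\begin{claim}\label{Claim1}
Let $r>0$.
\begin{itemize}
\item[(1)] For every open $O\supset D$ there are an open $O'\supset C_1$ and $r'>0$ with $\Phi(O'_{r'})\subset O_r$.
\item[(2)] For every open $O\supset C_\kappa$ there are an open $O'\supset D$ and $r'>0$ with $\Phi^{-1}(O'_{r'})\subset O_r$.
\end{itemize}
\end{claim}

By compactness it is enough to check this on sequences. Suppose that $x_k\to0$ and $(\hat x_k,v_k)$ tends to a point of $C_1$. Then every limit point of $(\widehat{h(x_k)},v_k)$ lies in $D$, by the definition of $C(h)$. This gives (1). Suppose next that $y_k\to0$, that $(\hat y_k,v_k)\to(u,v)\in D$, and that $\widehat{h^{-1}(y_k)}\to v'$. Then $(u,v')\in D$, so $(v',v)\in C_\kappa$ by \eqref{Ekappa}. This gives (2).

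By Claim~\ref{Claim1}(2), the function $(y,v)\mapsto\langle h^{-1}(y),v\rangle$ has no zeros on some $O'_{r'}$ with $O'\supset D$. Let $w\in\mathbb Z$ be its winding number along the circles $(te^{i\phi}u,v)$, where $(u,v)\in D$ and $0<t<r'$. As $D$ is connected, $w$ does not depend on the circle.

\begin{claim}\label{Claim2}
If $\zeta$ is an eigenvalue of $P_f$, then $\zeta^w$ is an eigenvalue of $P_g$.
\end{claim}

Take $P'$ and $\M$ as in Lemma~\ref{Lkey} for $P=P_f$. Let $\M'$ be the pull-back of $\M$ by $\Phi^{-1}$. It is a local system on $O'_{r'}$, hence on $O'$, and its monodromy along the circles above is $\zeta^{-w}$. Fix an isomorphism $h^{-1}K_g\cong K_f$. Then $\Phi$ identifies $(K_f\boxtimes P')\otimes\M$ with $(K_g\boxtimes P')\otimes\M'$. By Claim~\ref{Claim1} and Lemma~\ref{Llimit}, pulling back by $\Phi^{-1}$ and then by $\Phi$ gives maps
\begin{multline*}
H^0\big(C_\kappa,(P_f\boxtimes P')\otimes\M\big)\longrightarrow H^0\big(D,(P_g\boxtimes P')\otimes\M'\big)\\
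\longrightarrow H^0\big(C_1,(P_f\boxtimes P')\otimes\M\big).
\end{multline*}
Their composite is the restriction map, which is non-zero by Lemma~\ref{Lkey}. Hence the middle group is non-zero.

Now consider the proper map $D\to\PP\times S$, $(u,v)\mapsto([u],v)$. Its non-empty fibres are circles. On each of them, the cohomology sheaves of $(P_g\boxtimes P')\otimes\M'$ are local systems with monodromy $\zeta^{-w}\sigma\otimes1$. If $\zeta^w$ were not an eigenvalue of $P_g$, this monodromy would not have the eigenvalue $1$. The cohomology of every fibre would vanish, and so would that of $D$, by proper base change. This contradiction proves Claim~\ref{Claim2}.

By Corollary~\ref{Ceigen} we obtain $w\,\Q^*(f)\subset\Q^*(g)$. The same argument for $h^{-1}$, using condition (i), gives $w'\Q^*(g)\subset\Q^*(f)$ for some $w'\in\mathbb Z$. Both sets are finite, non-empty and consist of positive numbers. So $w,w'\ge1$, and comparing the largest elements gives $w=w'=1$.
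\end{proof}

\begin{example}\label{EBS}
The hypothesis cannot be dropped. The family
\[
f_t=z^5+ty^6z+y^7x+x^{15}
\]
of \cite{BS} is $\mu$-constant for small $t$. Being linear in $t$, it is topologically right trivial \cite{Parusinski}. On a generic plane $x=ay+bz$, the polar curve satisfies $|z|\asymp|y|^{3/2}$ if $t\ne0$, and $|z|\asymp|y|^{7/4}$ if $t=0$. This gives $\Q_2(f_t)=\{15/2\}$ for $t\ne0$, and $\Q_2(f_0)=\{8\}$. On $\Gamma_3(f_0)$ we have $|z|^4\asymp|y^6x|$, and either $|y|\asymp|x|$ or $|y|^6\asymp|x|^{13}$. Hence $\Q_3(f_0)=\{8,15\}$. Thus
\[
15/2\in\Q^*(f_t)\setminus\Q^*(f_0)\qquad(t\ne0).
\]
So, however small $t\ne0$ is, no homeomorphism $h$ with $f_0=f_t\circ h$ is acute. In the same way, no homeomorphism realizing the examples announced in \cite{OAI} can be acute.
\end{example}

\subsection{Homeomorphisms differentiable at the origin}

A real linear map need not send complex subspaces to complex subspaces, and it need not be acute. We deal with this by complexifying the underlying real varieties, as Ephraim \cite{Ephraim} did for the multiplicity.

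\begin{lemma}\label{Llinear}
Let $P_1,P_2$ be monodromic perverse sheaves with $\chi(P_1)=\chi(P_2)\circ A$, where $A$ is a real linear automorphism of $\C^n$. Then
\[
\int_{\Lambda_i}\chi(P_1)\,d\chi=\int_{\Lambda_i}\chi(P_2)\,d\chi\qquad(1\le i\le n).
\]
\end{lemma}

\begin{proof}
The characteristic cycle of a monodromic perverse sheaf $P$ has the form $\sum n_Z[T_Z^*]$. Here the $Z$ are irreducible cones of positive dimension, $T_Z^*\subset\C^n\times\C^n$ is the conormal variety, and $n_Z>0$. By Kashiwara's index theorem,
\[
\chi(P)=\sum n_Z(-1)^{\dim Z}\Eu_Z,
\]
where $\Eu_Z$ is the local Euler obstruction.

Let $\delta_k(Z)$ be the number of points of $T_Z^*$ on $k$ generic affine hyperplanes of the first factor and $n-k$ of the second. It is the multiplicity of the $k$-dimensional polar variety of $Z$. The formula of L\^e and Teissier \cite{LT}, applied to the cone $Z\cap L$, gives
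\[
\int_{\Lambda_i}\Eu_Z\,d\chi=\sum_{k>n-i}(-1)^{\dim Z-k}\delta_k(Z).
\]
Therefore
\begin{equation}\label{ELT}
\int_{\Lambda_i}\chi(P)\,d\chi=\sum_Zn_Z\sum_{k>n-i}(-1)^k\delta_k(Z).
\end{equation}

The characteristic cycle depends only on $\chi(P)$ and on the underlying real analytic manifold \cite[Chapter IX]{KS}. So the real cotangent lift of $A$ maps the cycle of $P_1$ to that of $P_2$. Each $T_Z^*$ is an irreducible real algebraic set, with complexification $T_Z^*\times\overline{T_Z^*}$. Hence the lift maps each component $T_Z^*$ of the first cycle onto a component $T_{Z'}^*$ of the second, and $n_Z=n_{Z'}$.

The polynomial $p_Z(s,t)=\sum_k\delta_k(Z)s^{n-k}t^k$ is the multidegree of the bihomogeneous variety $T_Z^*$. Multidegrees are multiplicative under products, and invariant under conjugation and under bigraded linear isomorphisms \cite[Chapter 8]{MS}. Thus the complexification of $T_Z^*$ has multidegree $p_Z^2$, and the complexified lift of $A$ shows that $p_Z^2=p_{Z'}^2$. The coefficients are non-negative, so $p_Z=p_{Z'}$. The lemma follows from \eqref{ELT}.
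\end{proof}

\begin{theorem}\label{Tdiff}
Let $h$ be a germ of homeomorphism with $h(V(f))=V(g)$. Suppose that $h$ is real differentiable at $0$, with invertible derivative $A$.
\begin{itemize}
\item[(i)] We have $\sum_qm_{i,q}(f)=\sum_qm_{i,q}(g)$ for every $i$. If $f$ and $g$ have isolated critical points, then $\mu^*(f)=\mu^*(g)$.
\item[(ii)] Suppose that $f=g\circ h$, or that $A$ is complex linear and $h$ carries $\dv f$ to $\dv g$. Then $m_{i,q}(f)=m_{i,q}(g)$ for all $i$ and $q$.
\end{itemize}
\end{theorem}

\begin{proof}
In polar coordinates, $h$ extends to a homeomorphism between neighbourhoods of $S\times\{0\}$, equal to $u\mapsto\widehat{Au}$ on $S\times\{0\}$.

(i) Let $P_f^0$ be the specialization of $j_!\C[n]$. The extension of $h$ gives $P_f^0\cong A^{-1}P_g^0$. The computation leading to \eqref{Estalk}, with the trivial local system, shows that $\chi(P_f^0)=\sum_q\chi(P_{f,q})$. Now apply Lemma~\ref{Llinear} and Theorem~\ref{Tformula}. For isolated critical points this gives the equality of $\mu^{(0)},\dots,\mu^{(n-1)}$, and the Milnor number $\mu^{(n)}$ is a topological invariant.

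(ii) By Lemma~\ref{Llinear} and Theorem~\ref{Tformula}, it suffices to prove
\begin{equation}\label{Elevel}
\chi(P_{f,q})=\chi(P_{g,q})\circ A\qquad\text{for all }q.
\end{equation}
Suppose that $A$ is complex linear and $h$ carries $\dv f$ to $\dv g$. Then $P_f\cong A^{-1}P_g$, and the isomorphism commutes with $\sigma$. This gives \eqref{Elevel}.

Suppose now that $f=g\circ h$. Fix resolutions of $f$ and $g$ as above, and a rational number $a>0$ different from all their ratios $N_j/b_j$. Near $\C^n\times\{0\}$, consider the locally closed semianalytic set
\[
W_f=\{(u,t)\in\C^n\times\R_{>0}\mid0<|f(tu)|\le t^a\}.
\]
Extend its constant sheaf by zero to $\{t>0\}$, and take the derived direct image to $\{t\ge0\}$. Let $e_f(u)$ be the Euler characteristic of the stalk at $(u,0)$. The map $(u,t)\mapsto(h(tu)/t,t)$ sends $W_f$ onto $W_g$, and it extends by $(u,0)\mapsto(Au,0)$ to a homeomorphism near $t=0$. Hence $e_f=e_g\circ A$.

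We compute $e_f(u)$ for $u\neq0$. Choose a linear form $\ell$ with $\ell(u)=1$. The space
\[
\{(y,\lambda,t)\in Y\times\C^*\times\R_{\ge0}\mid\rho(y)\notin\PP(\ker\ell),\ \ell(\pi(y))=\lambda t\}
\]
maps to the space of pairs $(u',t)$ by $[u']=\rho(y)$ and $\ell(u')=\lambda$. Over a neighbourhood of $(u,0)$ this map is proper, and it is an isomorphism over $W_f$. By proper base change, $e_f(u)$ is the integral over $y_0\in\pi^{-1}(0)\cap\rho^{-1}[u]$ of the compactly supported Euler characteristic of
\[
\{y\in\Delta\ :\ |\ell(\pi(y))-t|\le\epsilon t,\ \ 0<|f(\pi(y))|\le t^a\}.
\]
Here $\Delta$ is a closed polydisc of radius $\epsilon$ about $y_0$, and $0<t\ll\epsilon\ll1$.

If $y_0\in E_j^\circ$, this set consists of $b_j$ closed cells when $N_j>ab_j$, and it is empty otherwise. Suppose that $y_0$ lies on at least two components. We can choose coordinates in which $\ell\circ\pi$ is a monomial. If the exponent vectors of $f\circ\pi$ and $\ell\circ\pi$ are not proportional, we can make $f\circ\pi$ a monomial too. If they are proportional, the inequality $|f\circ\pi|\le t^a$ holds everywhere or nowhere on the set where $|\ell\circ\pi-t|\le\epsilon t$. In both cases a circle of coordinate rotations preserving $\ell\circ\pi$ acts on our set without fixed points, so its Euler characteristic is zero. Comparing with \eqref{Estalk}, we get
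\[
e_f=(-1)^n\sum_{q>a}\chi(P_{f,q}).
\]
The same holds for $g$. Letting $a$ vary, we obtain \eqref{Elevel}.
\end{proof}

\section{\L ojasiewicz exponents}\label{S4}

For $p\in V(f)$, write $\Gamma_i(f,p)$ and $\Q^*(f,p)$ for the polar curves and the polar quotients of the germ of $f$ at $p$. The following formula is due to Teissier \cite{Teissier1977} for isolated singularities, and is proved in \cite{NPH} for $n=2$; see also \cite{MPT} for non-isolated singularities. We prove the version that we need by Teissier's method.

\begin{theorem}\label{TLoj}
For every sufficiently small neighbourhood $U$ of $0$,
\[
\Lo(f)=\max\Big\{1-\frac1q\ \Big|\ q\in\Q^*(f,p),\ p\in V(f)\cap U\Big\}.
\]
\end{theorem}

\begin{proof}
We start with an estimate along the polar curves.

\begin{claim}\label{Claim3}
On a branch of $\Gamma_i(f,p)$ with quotient $q$, we have $\|\nabla f\|\asymp|f|^{1-1/q}$.
\end{claim}

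We may assume that $p=0$ and $L=\{x_{i+1}=\dots=x_n=0\}$. We use the notation of the proof of Theorem~\ref{Tformula}. Let $y_0\in Y_L$ be the end point of the lifted branch. After reordering $x_1,\dots,x_i$, the function $x_1$ generates the pull-back of the maximal ideal at $y_0$. By transversality, the functions $z_k=x_k/x_1$, $k>i$, together with equations of the $E_j$ through $y_0$, are part of a coordinate system on $Y$. The vector field $\xi=\partial/\partial z_k$ is tangent to these $E_j$. Hence $\xi f=O(|f|)$, and $\xi x_l=O(\|x\|)$ for all $l$. On $Y_L$ we also have $\xi x_l=\delta_{kl}x_1$ for $l>i$. The chain rule then gives, on $Y_L$,
\[
\Big|\frac{\partial f}{\partial x_k}\Big|\le C\Big(\|\nabla(f|_L)\|+\frac{|f|}{\|x\|}\Big).
\]
Along the branch, $d(f|_L)$ is a multiple of $d\ell$, so $\|\nabla(f|_L)\|\asymp|f|/|\ell|\asymp|f|^{1-1/q}$. Since $|\ell|=O(\|x\|)$, the claim follows.

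Put $\theta=\Lo(f)$. Take $U$ so small that the gradient inequality with exponent $\theta$ holds on it. Claim~\ref{Claim3} gives $1-1/q\le\theta$ for all the quotients in the statement.

It remains to find a quotient with equality. If $df(0)\ne0$, then $\theta=0$ and $1\in\Q^*(f)$. Otherwise, let $\nu\colon X\to U$ be the normalized blow-up of the Jacobian ideal $J$. The map $x\mapsto(x,[df(x)])$ extends to a finite map $G\colon X\to U\times\check\PP$. By \cite{LJT}, $\theta$ is the maximum of $\ord_EJ/\ord_Ef$ over the components $E$ of the exceptional divisor that meet $\nu^{-1}(0)$. Fix a component $E$ attaining this maximum. Let $E'\subset E$ be its intersection with the other components of $\dv(f\circ\nu)$. Since $X$ is normal, $\|\nabla f\|\asymp|f|^\theta$ near each point of $E\setminus E'$.

Let $Z=\nu(E)\subset V(f)$ and $d=\dim Z$. Thom's condition $a_f$ holds at generic points of $Z$ \cite{Hironaka}. Hence $G(E)$ is contained in the projectivized conormal variety of $Z$. Both are irreducible of dimension $n-1$, so they coincide.

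Choose a generic point $p\in Z$ and a generic pair $(L,\ell)$ with $\dim L=n-d$. There is a unique covector $\eta$ conormal to $Z$ at $p$ with $\eta|_L=\ell$. By genericity, $(p,[\eta])=G(e)$ for some $e\in E\setminus E'$. Consider the conditions
\[
x\in p+L,\qquad\eta'|_L\text{ is proportional to }\ell
\]
on a pair $(x,[\eta'])$. Pulled back by $G$, they give $n-1$ equations on $X$ near $e$, and $e$ is an isolated solution on $E$. So the solution set contains a curve through $e$ that is not contained in $E$. Its image is a branch of $\Gamma_{n-d}(f,p)$ on which $\|\nabla f\|\asymp|f|^\theta$. By Claim~\ref{Claim3}, its quotient $q$ satisfies $\theta=1-1/q$.
\end{proof}

At a regular point $p$ of $f$, the theorem shows that $\Q^*(f,p)=\{1\}$. Combining it with Theorems~\ref{Tmain} and~\ref{Tdiff} gives the following.

\begin{corollary}\label{CLoj}
Let $h$ carry $\dv f$ to $\dv g$. Let $\Sigma$ be the set of points $p$ near $0$ such that $df(p)=0$ or $dg(h(p))=0$. Then $\Lo(f)=\Lo(g)$ in each of the following cases:
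\begin{itemize}
\item[(i)] the germ of $h$ at every point of $\Sigma$ is acute;
\item[(ii)] $f=g\circ h$, and $h$ has an invertible real derivative at every point of $\Sigma$.
\end{itemize}
For isolated singularities, these are conditions at the origin only.
\end{corollary}

We end with an application to families. For isolated singularities it is due to Teissier \cite{Teissier1977}.

\begin{corollary}\label{CWhitney}
Let $F(x,t)=f_t(x)$ be a holomorphic germ on $(\C^n\times\C,0)$, with $f_t(0)=0$ and $f_0\neq0$. Suppose that $V(F)$ has a complex analytic Whitney stratification in which the $t$-axis is a stratum. Then $\Q^*(f_t)$ and $\Lo(f_t)$ are constant for small $t$.
\end{corollary}

\begin{proof}
In a suitable neighbourhood of the origin, we may assume that the strata are connected, that each contains the axis in its closure, and that $t$ is a submersion on each. By local topological triviality along the axis, each stratum meets each slice $\C^n\times\{t\}$ arbitrarily close to $(0,t)$. By Theorem~\ref{TLoj}, it is therefore enough to show that $\Q^*(f_t,p)$ is locally constant as $(p,t)$ moves in a stratum $Z$.

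Choose local holomorphic coordinates, including $t$, in which $Z$ is linear. This does not change $\Q^*$, by Example~\ref{Eacute}(1). A complex Whitney stratification satisfies Verdier's condition (w) \cite{Teissier1982}. By \cite{Verdier1976}, each constant real vector field $e$ on $Z$ then extends to an integrable stratified vector field $\xi$ on the ambient space with
\[
dt(\xi)=dt(e),\qquad\|\xi-e\|\le C\operatorname{dist}(\,\cdot\,,Z).
\]
Its flow $h_s$ maps slices to slices. It carries divisor to divisor, because it is an isotopy that preserves $V(F)$. For $z\in Z$ and $x$ near $z$, Gronwall's inequality gives
\[
\|h_s(x)-h_s(z)-(x-z)\|\le(e^{C|s|}-1)\|x-z\|.
\]
By Example~\ref{Eacute}(2), the restriction of $h_s$ to the slice through $z$ is acute at $z$ for small $s$. Apply Theorem~\ref{Tmain}, letting $e$ run through a real basis of the tangent space of $Z$.
\end{proof}

\end{document}
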